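\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\overline{\imath}}
\newcommand{\jj}{\overline{\jmath}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\EM}{\mathrm{EMtp}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\fme}{\texttt{fme}}

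\title[Indiscernibles, target theories, and Ramsey classes]{Indiscernibles, Target Theories, and Ramsey Classes of Finitely Generated Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scow proved, for certain ordered, locally finite structures $\I$, that $\age(\I)$ is a Ramsey class exactly when $\I$-indexed indiscernibles have the modeling property in all first-order theories. We show that a single theory $T$ can replace all of them if and only if $T$ has $\IP_n$ for every $n$, and that such a theory computes Ramsey degrees exactly. We also remove local finiteness. For any $\I$ in a language of size less than $\aleph_\omega$, the age is a Ramsey class if and only if the modeling property holds in $T$ and there are finitely many embeddings between any two members of the age. Here $T$ may even be a Hausdorff positive theory. Counterexamples show that the finiteness condition is needed, that ``Hausdorff'' cannot be weakened to ``semi-Hausdorff'', and, given two strongly compact cardinals, that the bound on the language cannot be omitted.
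\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Parameters $(a_i : i\in I)$ indexed by a structure $\I$ form an \emph{$\I$-indexed indiscernible} if tuples of indices with equal quantifier-free types always index tuples with equal types. The notion goes back to Shelah \cite{sh}. It is most useful when the \emph{modeling property} holds, that is, when arbitrary parameters can be exchanged for indiscernible ones without loss of their EM-type. Scow found a dictionary between this property and structural Ramsey theory: the modeling property holds in all theories if and only if $\age(\I)$ is a Ramsey class. This was proved for ordered $\I$ in a finite relational language in \cite{sc12}, and for ordered, locally finite $\I$ with isolated quantifier-free types (\texttt{qfi}) in \cite{sc15}; see also \cite{sc21}. The strongest version we know is due to Meir and Papadopoulos \cite{mp1}. They assume only local finiteness, and for general $\I$ they obtain the equivalence with a finitary variant of the Ramsey property in place of the Ramsey property of the age. On the side of the target theory, Portillo Fern\'andez \cite{po} carried the dictionary to continuous logic, while Dobrowolski and Kamsma \cite{dk} and Kamsma \cite{ka} proved the modeling property for certain trees and arrays in thick positive theories.

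In Theorem \ref{main} we strengthen the dictionary on both sides. We determine the theories $T$ for which the modeling property \emph{in $T$ alone} is equivalent to the Ramsey property: they are the theories with $\IP_n$ for all $n$. Such a theory detects every Ramsey degree, and not just degree one. We also characterize the Ramsey property of the age itself, with no assumption on $\I$ except that its language has fewer than $\aleph_\omega$ symbols. It is equivalent to the modeling property together with a condition \fme: there are finitely many embeddings between any two finitely generated substructures. These results hold for all Hausdorff positive theories, a class that includes the first-order and the continuous theories.

In Section \ref{s2} we compare two notions of Ramsey degree and fix our setting for target theories. In Section \ref{s3} we prove the main theorem and give applications. The arguments there adapt familiar tools: ultrafilters, as used for Ramsey degrees in \cite{zu}, and the collapse of hypergraph indiscernibles from \cite{cpt}.

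In Section \ref{s4} we show that two natural further extensions are false. Theorem \ref{exfin} gives an ordered structure in a finite language that has the modeling property although its age is not a Ramsey class. Theorem \ref{exthick} gives a structure with Ramsey age, meeting all the hypotheses of \cite{sc15}, whose modeling property fails in a semi-Hausdorff theory. Thus the results of \cite{dk,ka} do not extend to all Ramsey classes.

In Section \ref{s5} we use two strongly compact cardinals to build a Ramsey age without \fme. This is the only conditional result in the paper.

\subsection{conventions}
Throughout, $\I$ is a structure with universe $I$ in an arbitrary language $L'$, and $\age(\I)$ consists of the finitely generated structures that embed in $\I$. The letter $q$ denotes a complete quantifier-free type in finitely many variables that is realized in $\I$, and $q(X)$ is the set of its realizations with entries in $X\subseteq I$. A \emph{partial embedding} is a map from a subset of $I$ into $I$ that preserves quantifier-free types. It extends uniquely to an embedding of the substructure generated by its domain.

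We write $\Emb(A,B)$ for the set of embeddings of $A$ into $B$. If $A$ is generated by a fixed realization of $q$ and $C\subseteq\I$ is a substructure, we identify $\Emb(A,C)$ with $q(C)$. For $\ii=(i_0,\dots,i_{k-1})$ we write $a_{\ii}$ for $(a_{i_0},\dots,a_{i_{k-1}})$. If $U$ is an ultrafilter, ``for $U$-most'' means ``on a set belonging to $U$''.

\section{Basic notions}\label{s2}

\begin{definition}\label{deg}
The \emph{Ramsey degree} $t(A)$ of $A\in\age(\I)$ is the least $d<\omega$ with the following property, or $\infty$ if there is none. For all $B\in\age(\I)$ and $r<\omega$ there is $C\in\age(\I)$ such that every $\chi:\Emb(A,C)\to r$ takes at most $d$ values on $g\circ\Emb(A,B)$ for some $g\in\Emb(B,C)$. For $d=1$ this condition on $C$ is written $C\to(B)^A_r$. We call $\age(\I)$ a \emph{Ramsey class} if $t(A)=1$ for all $A$.
\end{definition}

By the usual induction, it is enough to verify the Ramsey property for $r=2$. For finite ordered structures, embeddings correspond to their images, so the definition agrees with that of \cite{sc15}.

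\begin{definition}
The \emph{finitary degree} $t(q)$ is the least $d<\omega$, or $\infty$ if there is none, such that for every finite coloring $\chi$ of $q(I)$ and every finite set $B\subseteq I$ there is a partial embedding $f:B\to I$ for which $\chi$ takes at most $d$ values on $f[q(B)]$.
\end{definition}

The condition that $t(q)=1$ for all $q$ is a form of the finitary Ramsey property of \cite{mp1}; compare also \cite{kp}.

\begin{obs}\label{cpt}
Suppose $t(q)<\infty$. For finite $B\subseteq I$ and $r<\omega$ there is a finite $C\subseteq I$ such that every $\chi:q(C)\to r$ takes at most $t(q)$ values on $f[q(B)]$ for some partial embedding $f:B\to C$. Indeed, the colorings of $q(I)$ for which a given $f$ works form an open subset of the compact space $r^{q(I)}$. So finitely many maps $f$ suffice, and we let $C$ be the union of their ranges.
\end{obs}

\begin{definition}
We say that $\I$ is \fme\ (has \emph{finitely many embeddings}) if $\Emb(A,B)$ is finite for all $A,B\in\age(\I)$.
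\end{definition}

Locally finite structures are \fme. The converse fails, as one sees from $\omega\times\omega$ with the functions $(i,n)\mapsto(i,n+1)$ and $(i,n)\mapsto(i,0)$.

\begin{proposition}\label{compare}
Let $\I$ be an $L'$-structure.
\begin{enumerate}
\item If $A$ is generated by a realization of $q$, then $t(q)\le t(A)$, with equality when $\I$ is \fme.
\item If $|L'|<\aleph_\omega$ and $\I$ is not \fme, then $t(A)=\infty$ for some $A\in\age(\I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For the inequality, apply Definition \ref{deg} to the substructure generated by a given finite set, and take the witness $C$ inside $\I$.

Suppose that $\I$ is \fme\ and $t(q)<\infty$. Fix $r$ and a finitely generated $B\subseteq\I$. As $q(B)$ is finite, $B$ has a finite generating set $B_0$ with $q(B_0)=q(B)$. Let $C_0$ be given by Observation \ref{cpt} for $B_0$ and $r$, and let $C$ be the substructure it generates. A partial embedding $f:B_0\to C_0$ extends to an embedding $g:B\to C$, and $g[q(B)]=f[q(B_0)]$. Hence $t(A)\le t(q)$.

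2. We use Bernstein's diagonal argument. Write $|L'|+\aleph_0=\aleph_n$. An embedding is determined by its values on a finite generating set, so $|\Emb(A,B)|\le\aleph_n$ for all $A,B\in\age(\I)$. There are only finitely many infinite cardinals up to $\aleph_n$. We may therefore choose $A,B$ for which $\mu=|\Emb(A,B)|$ is infinite and as large as possible.

Take any $C\in\age(\I)$ and $0<r<\omega$. List $\Emb(B,C)\times r$ in order type at most $\mu$. Each set $g\circ\Emb(A,B)$ has size $\mu$, so by recursion we can choose pairwise distinct $e_{g,s}\in g\circ\Emb(A,B)$, one for each pair $(g,s)$ on the list. Give $e_{g,s}$ the color $s$ and all other embeddings the color $0$. Then every set $g\circ\Emb(A,B)$ receives all $r$ colors, and so $t(A)=\infty$.
\end{proof}

We turn to target theories.

\begin{convention}
A \emph{theory} $T$ is a positive theory with the joint continuation property, and $\Mm$ is its monster model; see \cite{by} or \cite[Section 2]{ka}. Formulas of the target language are positive existential, and a \emph{type} is the set of formulas true of a tuple from $\Mm$. Two formulas are \emph{exclusive} if their conjunction is inconsistent with $T$. We use two standard properties of $\Mm$.
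\begin{enumerate}
\item[(P1)] Every small, finitely satisfiable set of formulas is realized.
\item[(P2)] If $\varphi(a)$ fails, then $\psi(a)$ holds for some $\psi$ such that $\varphi,\psi$ are exclusive.
\end{enumerate}
Complete first-order theories are a special case, by Morleyization. A reader interested only in these may take all formulas to be first-order and $\psi=\neg\varphi$, except in Subsection \ref{s42}.
\end{convention}

\begin{definition}
$T$ is \emph{Hausdorff} if for any distinct types $p(x),p'(x)$ there are formulas $\varphi\notin p$ and $\varphi'\notin p'$ with $\Mm\vDash\forall x(\varphi\vee\varphi')$. It is \emph{semi-Hausdorff} if equality of types is type-definable, and \emph{thick} if being an indiscernible sequence is type-definable.
\end{definition}

Each of these conditions implies the next. First-order and continuous theories are Hausdorff.

\begin{definition}\label{ip}
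$T$ has $\IP_n$ if there are exclusive formulas $\varphi(y_0,\dots,y_n)$ and $\psi(y_0,\dots,y_n)$, where the $y_l$ are tuples, with the following property. For every finite set $N$ and every $R\subseteq N^{n+1}$ there are tuples $c^l_i$ ($l\le n$, $i\in N$) such that $(c^0_{i_0},\dots,c^n_{i_n})$ satisfies $\varphi$ when $\ii\in R$ and satisfies $\psi$ when $\ii\notin R$.
\end{definition}

For first-order $T$ and $n\ge1$ this is equivalent to the failure of $n$-dependence \cite{cpt}. By (P1), $N$ may be any small set. Merging two of the tuples $y_l$ shows that $\IP_{n+1}$ implies $\IP_n$.

\begin{definition}[\cite{sc15,ka}]
An \emph{$I$-indexed family} $\mathbf a=(a_i:i\in I)$ consists of tuples from $\Mm$ of a common length and sort. Its \emph{EM-type} $\EM(\mathbf a)$ is the set of formulas $\varphi(x_{\ii})$ such that $\varphi(a_{\jj})$ holds for all $\jj$ with the quantifier-free type of $\ii$. A family $\mathbf b$ is \emph{EM-based} on $\mathbf a$ if it realizes $\EM(\mathbf a)$.
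\end{definition}

In first-order logic, ``EM-based'' is equivalent to ``locally based'' \cite[Section 2]{sc15}. We do not require the members of a family to be distinct. In the first-order case, distinctness passes from $\mathbf a$ to $\mathbf b$.

\section{Modeling property and Ramsey degrees}\label{s3}

\begin{definition}
We say that $\I$ has the \emph{modeling property in $T$} if every $I$-indexed family has an $\I$-indexed indiscernible EM-based on it. The \emph{modeling degree} $m_T(q)$ is the least $d<\omega$, or $\infty$ if there is none, such that every family $\mathbf a$ has a family $\mathbf b$ EM-based on it for which the tuples $b_{\ii}$, $\ii\in q(I)$, realize at most $d$ types.
\end{definition}

The main theorem rests on three lemmas.

\begin{lemma}\label{upper}
Let $T$ be Hausdorff and $\I$ arbitrary. Every family $\mathbf a$ has a family $\mathbf b$ EM-based on it such that, simultaneously for all $q$ with $t(q)<\infty$, the tuples $b_{\ii}$, $\ii\in q(I)$, realize at most $t(q)$ types.
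\end{lemma}

\begin{proof}
For finite $B\subseteq I$, let $\Omega_B$ be the set of functions $f:I\to I$ whose restriction to $B$ is a partial embedding. If $t(q)<\infty$ and $\chi$ is a finite coloring of $q(I)$, let $\Omega_{B,\chi}$ be the set of $f\in\Omega_B$ such that $\chi$ takes at most $t(q)$ values on $f[q(B)]$.

\begin{claim}
The sets $\Omega_B$ and $\Omega_{B,\chi}$ have the finite intersection property.
\end{claim}

\begin{proof}
These sets shrink as $B$ grows. So it is enough to show, by induction on $n$, that $\Omega_B\cap\bigcap_{l<n}\Omega_{B,\chi_l}\ne\emptyset$ for all $B$. For $n=0$ use the identity. Given a further coloring $\chi_n:q(I)\to r$, choose $C$ for $q,B,r$ by Observation \ref{cpt}, and choose $g\in\Omega_C\cap\bigcap_{l<n}\Omega_{C,\chi_l}$. There is a partial embedding $f:B\to C$ such that $\chi_n\circ g$ takes at most $t(q)$ values on $f[q(B)]$. Any extension of $g\circ f$ to $I$ lies in $\bigcap_{l\le n}\Omega_{B,\chi_l}$.
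\end{proof}

Let $U$ be an ultrafilter on $I^I$ containing all these sets, and put
\[
\Gamma=\{\varphi(x_{\ii}) : \varphi(a_{f(\ii)})\text{ holds for $U$-most }f\}.
\]
A finite part of $\Gamma$ is satisfied by $(a_{f(i)}:i\in I)$ for a suitable $f$. Also $\Gamma\supseteq\EM(\mathbf a)$, because each $\Omega_B$ is in $U$. Let $\mathbf b$ realize $\Gamma$.

Suppose that $d=t(q)$ is finite and that $\ii_0,\dots,\ii_d\in q(I)$ index tuples of $\mathbf b$ with distinct types $p_0,\dots,p_d$. For each pair $s\ne u$ choose $\varphi_{su}\notin p_s$ and $\varphi_{us}\notin p_u$ whose disjunction holds everywhere in $\Mm$. The sets
\[
N_s=\{\jj\in q(I) : \varphi_{su}(a_{\jj})\text{ fails for all }u\ne s\}
\]
are then pairwise disjoint. Since $\varphi_{su}(x_{\ii_s})\notin\Gamma$, we have $f(\ii_s)\in N_s$ for $U$-most $f$. Choose $\chi:q(I)\to d+1$ with value $s$ on $N_s$, and let $B$ contain the entries of all the $\ii_s$. For $U$-most $f$, the coloring $\chi$ takes $d+1$ values on $f[q(B)]$. This contradicts $\Omega_{B,\chi}\in U$.
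\end{proof}

\begin{lemma}\label{lower}
If $T$ has $\IP_{k-1}$ and $q$ has at most $k$ variables, then $t(q)\le m_T(q)$.
\end{lemma}

\begin{proof}
We may assume that $q$ has exactly $k$ variables and that $d=m_T(q)$ is finite. Let $\varphi,\psi$ witness $\IP_{k-1}$. Fix $\chi:q(I)\to r$ and a finite $B\subseteq I$. For each $s<r$, choose tuples $c^{s,l}_i$ as in Definition \ref{ip} for the relation $\chi^{-1}(s)\subseteq I^k$. Let $a_i=(c^{s,l}_i:s<r,\ l<k)$, and put
\[
\theta_s(x_0,\dots,x_{k-1})=\varphi(x_0^{s,0},\dots,x_{k-1}^{s,k-1})\wedge\bigwedge_{u\ne s}\psi(x_0^{u,0},\dots,x_{k-1}^{u,k-1}).
\]
The $\theta_s$ are pairwise exclusive, and $\theta_{\chi(\jj)}(a_{\jj})$ holds for every $\jj\in q(I)$. Consider
\[
\bigvee_f\ \bigwedge_{\jj\in q(B)}\theta_{\chi(f(\jj))}(x_{\jj}),
\]
where $f$ ranges over the partial embeddings $B\to I$. There are only finitely many distinct disjuncts, so this is a formula. It belongs to $\EM(\mathbf a)$, since $(a_{f(i)}:i\in B)$ satisfies the disjunct for $f$.

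Let $\mathbf b$ be EM-based on $\mathbf a$ with at most $d$ types on $q(I)$. Then $\mathbf b$ satisfies the disjunct for some $f$. If $\jj,\jj'\in q(B)$ and $\chi(f(\jj))\ne\chi(f(\jj'))$, then $b_{\jj}$ and $b_{\jj'}$ have different types. So $\chi$ takes at most $d$ values on $f[q(B)]$.
\end{proof}

The index structures in the next lemma are, up to complementation, the ordered Kay-graphs of \cite{mp2}. The collapse argument is that of \cite{cpt}, which we repeat to cover positive logic. We use the following theorem.

\begin{fact}[\cite{ah,nr}]\label{NR}
For a relational language containing $<$, the finite structures linearly ordered by $<$ form a Ramsey class. So do the finite ordered $k$-uniform hypergraphs.
\end{fact}

\begin{lemma}\label{collapse}
For each $k\ge2$ there is an ordered structure $\I_k$ in a finite relational language such that $\age(\I_k)$ is not a Ramsey class, but $\I_k$ has the modeling property in every Hausdorff theory without $\IP_{k-1}$.
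\end{lemma}

\begin{proof}
Let $\Hh=(H,<,E)$ be the generic ordered $k$-uniform hypergraph. Let $\I_k=(H,<,S)$, where $S$ holds of the $(k+1)$-element sets that contain an odd number of edges.

All increasing $k$-tuples have the same quantifier-free type in $\I_k$. Color them according to $E$. On a monochromatic set, $S$ holds of all $(k+1)$-element subsets or of none. Hence a finite substructure with subsets of both kinds has no monochromatic copy, and $\age(\I_k)$ is not a Ramsey class.

Now let $T$ be Hausdorff without $\IP_{k-1}$, and let $\mathbf a$ be an $H$-indexed family. By Fact \ref{NR} and Lemma \ref{upper}, some $\Hh$-indexed indiscernible $\mathbf b$ realizes the EM-type of $\mathbf a$ with respect to $\Hh$. This contains the EM-type with respect to $\I_k$. It now suffices to show that $\mathbf b$ is order-indiscernible.

Suppose not. Then the copies in $\Hh$ of two ordered hypergraphs $G,G'$ on the same finite ordered set index different types. By changing one edge at a time, we may assume that $G$ is $G'$ with one additional edge $e=\{v_0,\dots,v_{k-1}\}$. By (P2) there are exclusive formulas $\varphi,\psi$ such that $\varphi$ holds of the tuples indexed by copies of $G$, and $\psi$ of those indexed by copies of $G'$.

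Given a finite nonempty $N$ and $R\subseteq N^k$, replace each vertex $v_l$ by an interval $\{v_l\}\times N$. Declare a $k$-element set to be an edge if it projects onto an edge of $G'$, or if it is $\{(v_l,i_l):l<k\}$ with $\ii\in R$. Embed this ordered hypergraph in $\Hh$. The vertices $(v_l,i_l)$, $l<k$, together with the vertices outside $e$, induce $G$ if $\ii\in R$ and $G'$ otherwise. Let $c^l_i=b_{(v_l,i)}$, and append the tuples $b_w$, $w\notin e$, to each $c^0_i$. This shows that $\varphi,\psi$ witness $\IP_{k-1}$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a complete first-order theory or, more generally, a Hausdorff theory. The following are equivalent.
\begin{enumerate}
\item $T$ has $\IP_n$ for every $n$.
\item For every structure $\I$ and every $q$, we have $m_T(q)=t(q)$.
\item For every \fme\ structure $\I$, $\age(\I)$ is a Ramsey class if and only if $\I$ has the modeling property in $T$.
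\item For every structure $\I$ in a language of size less than $\aleph_\omega$, $\age(\I)$ is a Ramsey class if and only if $\I$ is \fme\ and has the modeling property in $T$.
\item If an ordered structure in a finite relational language has the modeling property in $T$, then its age is a Ramsey class.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$: Combine Lemmas \ref{upper} and \ref{lower}.

$2\Rightarrow3$: By Proposition \ref{compare}(1), the age is a Ramsey class if and only if $t(q)=1$ for all $q$. This condition implies the modeling property, by Lemma \ref{upper}. Conversely, the modeling property gives $t(q)=m_T(q)=1$ for all $q$.

$3\Rightarrow4$: By Proposition \ref{compare}(2), both sides imply that $\I$ is \fme.

$4\Rightarrow5$: Relational structures are \fme.

$5\Rightarrow1$: If $T$ lacks some $\IP_n$, then it lacks $\IP_{k-1}$ for some $k\ge2$. Apply Lemma \ref{collapse}.
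\end{proof}

\subsection{applications}
The first corollary contains the dictionary theorems of \cite{sc15} and \cite{mp1}. It reduces them to a single $\aleph_0$-categorical theory.

\begin{corollary}\label{ba}
For any structure $\I$, the following are equivalent: the modeling property in the theory of atomless Boolean algebras; the modeling property in all first-order theories; the modeling property in all Hausdorff theories; $t(q)=1$ for all $q$. If $\I$ is \fme, in particular if it is locally finite, they hold exactly when $\age(\I)$ is a Ramsey class.
\end{corollary}

\begin{proof}
By Lemma \ref{upper} and Theorem \ref{main}, we need only check that atomless Boolean algebras have $\IP_n$ for all $n$. Given $R\subseteq N^{n+1}$, embed the power set of $N^{n+1}$ in the algebra and let $c^l_i=\{\jj\in R:j_l=i\}$. Then $c^0_{i_0}\cap\dots\cap c^n_{i_n}\ne\emptyset$ if and only if $\ii\in R$.
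\end{proof}

\begin{corollary}
Let $T$ be Hausdorff with $\IP_n$ for all $n$, and let $|L'|<\aleph_\omega$. Then all Ramsey degrees in $\age(\I)$ are finite if and only if $\I$ is \fme\ and all $m_T(q)$ are finite. In that case $t(A)=m_T(q)$ whenever $A$ is generated by a realization of $q$.
\end{corollary}

\begin{proof}
Use Proposition \ref{compare} and Theorem \ref{main}(2).
\end{proof}

Each of the approximate Ramsey properties of \cite{mp2} also receives an entry in the dictionary.

\begin{corollary}
Let $k\ge2$. A structure $\I$ has the modeling property in the theory of the random $k$-uniform hypergraph if and only if $t(q)=1$ for all $q$ in at most $k$ variables.
\end{corollary}

\begin{proof}
This theory has $\IP_{k-1}$, so Lemma \ref{lower} gives one direction. By quantifier elimination, its types are determined by their restrictions to at most $k$ variables, so Lemma \ref{upper} gives the other.
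\end{proof}

\section{Counterexamples}\label{s4}

\subsection{infinitely many embeddings}
We first show that \fme\ cannot be dropped from Theorem \ref{main}, even for ordered structures in a finite language.

\begin{theorem}\label{exfin}
There is a countable structure $\I$, with a linear order and three unary functions, that has the modeling property in every Hausdorff theory but whose age is not a Ramsey class.
\end{theorem}

\begin{proof}
Let $\sigma,\tau$ range over the nonempty, finite, strictly increasing sequences from $\omega$, and write $\ell(\sigma)$ for the length. Put $\sigma\prec\tau$ if $\sigma$ properly extends $\tau$ or is smaller at the first place where they differ. Let $I$ be the disjoint union of $\omega$ and
\[
P=\{[\sigma,n]:\ell(\sigma)\le n<\omega\},\qquad F=\{(\sigma,n):n<\omega\}.
\]
Order $I$ so that $\omega<P<F$, with the usual order on $\omega$. Within $P$ and within $F$, compare first by $n$ and then by $\prec$. The functions $s,o,p$ are the identity on $\omega\cup P$, and
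\[
s(\sigma,n)=(\sigma,n+1),\quad o(\sigma,n)=(\sigma,0),\quad
p(\sigma,n)=\begin{cases}\sigma(n)&n<\ell(\sigma),\\ [\sigma,n]&n\ge\ell(\sigma).\end{cases}
\]
The substructure generated by $(\sigma,0)$ contains infinitely many isomorphic one-point substructures $\{p(\sigma,n)\}$. By Proposition \ref{compare}(2), the age is not a Ramsey class. By Lemma \ref{upper}, it remains to prove that $t(q)=1$ for all $q$. Let $I_N=\omega\cup\{(\sigma,n)\in F:\ell(\sigma)=N\}$.

\begin{claim}
Every finite $B\subseteq I$ has a partial embedding into some $I_N$.
\end{claim}

\begin{proof}
Let $\Sigma$ be the set of sequences occurring in elements of $B$. Choose $N$ larger than their lengths and larger than every $n$ with $[\sigma,n]\in B$. Let
\[
W=(B\cap\omega)\cup\{p(\sigma,n):\sigma\in\Sigma,\ n<N\},
\]
and let $w:W\to\omega$ be strictly increasing. For $\sigma\in\Sigma$ put $\sigma'=(w(p(\sigma,n)):n<N)$. This sequence is strictly increasing. If $\sigma\prec\tau$, then $p(\sigma,n)<p(\tau,n)$ at the first $n$ where these differ, and $n<N$. Hence $\sigma'\prec\tau'$.

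Extend $w$ by $(\sigma,n)\mapsto(\sigma',n)$ for all $n$ and by $[\sigma,n]\mapsto[\sigma',n]$ for $n\ge N$, where $\sigma\in\Sigma$. The domain is a substructure containing $B$, and the map commutes with $s,o,p$. It preserves the order, since $W$ lies below every $[\sigma,n]$ with $n\ge N$. It sends $B$ into $I_N$.
\end{proof}

Now fix $q$, a finite coloring $\chi$ of $q(I)$, and a finite $B$. We may assume that $B\subseteq I_N$. Define the \emph{support} of a tuple from $I_N$ to consist of its entries in $\omega$ together with the integers $p(s^n(o(x)))$, for $n<N$ and $x$ an entry in $F$. The type $q$ specifies which entries lie in $F$, their second coordinates, and the order relations among all these integers. So the supports of the members of $q(I_N)$ have a common size $m$, and each member is determined by its support.

By Ramsey's theorem for $m$-element sets, there is a strictly increasing $h:\omega\to\omega$ such that $\chi$ is constant on the members of $q(I_N)$ supported in the range of $h$. Replacing each $\sigma$ by $h\circ\sigma$ extends $h$ to an embedding of $\I$ into itself. This embedding sends $q(B)$ to a monochromatic set.
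\end{proof}

\subsection{semi-Hausdorff theories}\label{s42}
Here it is the other direction of the dictionary that fails.

\begin{theorem}\label{exthick}
There are a countable, ordered, relational, \texttt{qfi} structure $\I$ whose age is a Ramsey class, and a semi-Hausdorff theory with $\IP_n$ for all $n$ in which $\I$ does not have the modeling property.
\end{theorem}

The idea descends from Taylor's atomic compact graphs of infinite chromatic number \cite{ta}. We build a Ramsey class so sparsely that its underlying graph lives in a positive theory with a bounded monster model.

A relational structure is \emph{irreducible} if any two distinct points lie in a common tuple of some relation. Ordered structures are irreducible. A \emph{homomorphism-embedding} is a homomorphism that restricts to an embedding on each irreducible substructure. A \emph{tree amalgam} of a finite ordered structure $B$ is obtained by placing a copy of $B$ at each node of a finite tree and, for each edge of the tree, gluing the two copies along an isomorphism between (possibly empty) substructures of $B$. No further relations are added.

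In a tree amalgam each copy is an induced substructure, and the copies containing a given point form a subtree. Since pairwise intersecting subtrees share a node, every irreducible substructure lies in a single copy. We quote two results.

\begin{fact}[{\cite{hn}; see \cite[Theorem 6.11]{hk}}]\label{sparse}
Let $A,B,C^*$ be finite ordered relational structures with $C^*\to(B)^A_2$, and let $m\geq 1$. There is a finite structure $C$, not necessarily ordered, such that $C\to(B)^A_2$, there is a homomorphism-embedding $C\to C^*$, and every substructure of $C$ with at most $m$ points has a homomorphism-embedding into a tree amalgam of $B$.
\end{fact}

For graphs, ``$G$ maps to $D$'' means that there is a homomorphism from $G$ to $D$.

\begin{fact}[\cite{no}]\label{dual}
Let $\mathcal C$ be a class of finite loopless graphs of bounded tree-width, and let $F$ be a finite, connected, loopless graph that maps to no member of $\mathcal C$. Then there is a finite graph $D$ such that every member of $\mathcal C$ maps to $D$ and $F$ does not.
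\end{fact}

The conclusion also holds if $F$ has a loop. Indeed, bounded tree-width implies bounded chromatic number, so we can take $D$ to be a complete graph.

\begin{proof}[Proof of Theorem \ref{exthick}]
A \emph{gadget} is a finite graph $F$, loops allowed, with two distinct marked vertices $x,y$. Let $F^\circ$ be the result of identifying $x$ with $y$. Let $K_j(F)$ be obtained from vertices $z_1,\dots,z_j$ by attaching, for all $\alpha<\beta$, a fresh copy of $F$ with $x=z_\alpha$ and $y=z_\beta$. Enumerate the gadgets up to isomorphism as $(F_n:n<\omega)$. The \emph{size} of a graph is its number of vertices plus its number of edges.

\medskip\noindent\textbf{step 1.}
We construct finite ordered structures $B_0\subseteq B_1\subseteq\cdots$ in growing finite relational languages. Symbols introduced later are empty on earlier structures. Each $B_n$ carries a loopless graph relation $E$, and $B_0$ is a single edge $u<v$ in the language $\{<,E\}$. Let $\G_n$ be the class of finite graphs that map to the $E$-reduct of some tree amalgam of $B_n$. It is closed under disjoint unions.

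\begin{claim}\label{clique}
If $F$ is a gadget and $F^\circ\notin\G_n$, then $K_j(F)\notin\G_n$ for some $j$.
\end{claim}

\begin{proof}
Some component of $F^\circ$ is not in $\G_n$. The $E$-reducts of tree amalgams of $B_n$ have tree-width less than $|B_n|$. By Fact \ref{dual}, all members of $\G_n$ map to a finite graph $D$ to which $F^\circ$ does not map. If $j>|D|$, a homomorphism from $K_j(F)$ to $D$ would identify two of the $z_\alpha$, and so would give a homomorphism from $F^\circ$ to $D$.
\end{proof}

Given $B_n$, choose $r_n\ge1$ larger than all earlier $r_m$ and such that, if $F_n^\circ\notin\G_n$, then some $K_j(F_n)\notin\G_n$ has size at most $r_n$. Choose a nonempty substructure $A_n\subseteq B_n$, arranging that every nonempty substructure of every $B_m$ is chosen infinitely often. Facts \ref{NR} and \ref{sparse}, with parameter $r_n+r_n|B_n|$, give a structure $C_n\to(B_n)^{A_n}_2$.

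The relation $E$ is symmetric and loopless on $C_n$, because any $E$-related pair embeds in a tree amalgam of $B_n$. The relation $<$ is acyclic on $C_n$, because $C_n$ has a homomorphism to an ordered structure. To obtain $B_{n+1}$, extend $<$ to a linear order on $C_n$. Then, for each $Z\subseteq C_n$ that lies in no copy of $B_n$ in $C_n$, add a new relation $R_Z$ that holds only of the increasing enumeration of $Z$. Every copy of $B_n$ in $C_n$ is still a copy in $B_{n+1}$, and we identify $B_n$ with one of them. It follows that $B_{n+1}\to(B_n)^{A_n}_2$.

Let $\I=\bigcup_nB_n$. By the choice of the $A_n$, its age is a Ramsey class. Adding a predicate for each realized quantifier-free type makes $\I$ \texttt{qfi} and changes neither embeddings nor indiscernibility, so we ignore these predicates.

\medskip\noindent\textbf{step 2.}
We show that the classes $\G_n$ stabilize on small graphs.

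\begin{claim}\label{stable}
$\G_n\subseteq\G_{n+1}$, and every $G\in\G_{n+1}$ of size at most $r_n$ is in $\G_n$.
\end{claim}

\begin{proof}
A tree amalgam of $B_n$ lies inside the tree amalgam of $B_{n+1}$ with the same tree and the same gluing maps. This gives the inclusion.

Let $g$ map $G$ to a tree amalgam $\Tt$ of $B_{n+1}$. Suppose that some gluing map is the identity on a subset of $B_{n+1}$. Contract that edge of the tree and identify its two copies completely. The result is a tree amalgam to which $\Tt$ maps. So we may assume that no gluing map is an identity.

Let $\gamma:Z\to Z'$ be a gluing map. It preserves the order, so $Z\ne Z'$. If the relation $R_Z$ or $R_{Z'}$ had been introduced, $\gamma$ would not be an isomorphism. Thus each of $Z,Z'$ lies in a copy of $B_n$ in $C_n$. In particular, they have at most $|B_n|$ points, and $\gamma$ is an isomorphism between irreducible substructures of $C_n$.

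For each vertex and each edge of $G$, mark one node whose copy contains its image. Pass to the least subtree containing the marked nodes. It has at most $r_n$ leaves, so its degrees are at most $r_n$. At a node $\nu$, let $W_\nu\subseteq C_n$ consist of the points of that copy which lie in the range of $g$ or take part in a gluing. Then $|W_\nu|\le r_n+r_n|B_n|$. Hence there is a homomorphism-embedding $h_\nu$ from the substructure of $C_n$ on $W_\nu$ into a tree amalgam $\Tt_\nu$ of $B_n$.

If $\gamma:Z\to Z'$ glues the node $\nu$ to the node $\nu'$, then $h_\nu$ embeds $Z$ into a single copy in $\Tt_\nu$, and $h_{\nu'}$ embeds $Z'$ into a single copy in $\Tt_{\nu'}$. Glue these two copies by $h_\nu(z)\mapsto h_{\nu'}(\gamma(z))$. Doing so for every edge of the tree yields a tree amalgam of $B_n$. The maps $h_\nu$ agree on glued points and preserve $E$, so together with $g$ they map $G$ to this amalgam.
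\end{proof}

Put $\G=\bigcup_n\G_n$. This class contains no graph with a loop, is closed under disjoint unions, and contains every finite graph that maps to one of its members. It contains all finite subgraphs of $(I,E)$. By Claim \ref{stable} and the choice of the $r_n$, for every gadget $F$,
\begin{equation}\label{closed}
F^\circ\notin\G\ \Longrightarrow\ K_j(F)\notin\G\text{ for some }j.
\end{equation}

\medskip\noindent\textbf{step 3.}
Let $T_0$ be the positive theory in the language $\{E\}$ saying that $E$ is symmetric and that no finite graph outside $\G$ maps to the model. Disjoint unions witness the joint continuation property. Let $\Mm$ be its monster model.

\begin{claim}
$|\Mm|\le2^{\aleph_0}$.
\end{claim}

\begin{proof}
Let $a\ne b$ in $\Mm$. By (P2), some formula $\psi(x,y)$ true of $(a,b)$ is inconsistent with $x=y$. Passing to a disjunct, we may assume that $\psi$ is primitive positive. It then says that some gadget $F$ maps to the model with its marked vertices going to $x,y$. We have $F^\circ\notin\G$, since otherwise $F^\circ$ would be a model of $T_0$ satisfying $\exists x\,\psi(x,x)$.

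Well-order $\Mm$ and color each increasing pair by such a gadget. If $|\Mm|>2^{\aleph_0}$, the Erd\H{o}s--Rado theorem gives an infinite homogeneous set, say of color $F$. Then every $K_j(F)$ maps to $\Mm$, contrary to (\ref{closed}).
\end{proof}

As $\Mm$ is small, we can name all its elements by constants. Call the resulting theory $T$. Two tuples now have the same type only if they are equal, so $T$ is semi-Hausdorff.

Since $(I,E)$ is a model of $T_0$, there is a homomorphism $i\mapsto a_i$ from it to $\Mm$. For the two points $u,v$ of $B_0$ we have $E(x_u,x_v)\in\EM(\mathbf a)$. These points have the same quantifier-free type in $\I$. An indiscernible $\mathbf b$ EM-based on $\mathbf a$ would therefore satisfy both $b_u=b_v$ and $E(b_u,b_v)$. This is impossible, as $\Mm$ has no loops.

Finally, add a second sort, unrelated to the first, carrying the Morleyized theory of atomless Boolean algebras. A type in the new theory is a pair consisting of a type from each sort. So the theory is still semi-Hausdorff, it has $\IP_n$ for all $n$, and $\mathbf a$ is still a counterexample.
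\end{proof}

\section{Appendix}\label{s5}

We show that, assuming large cardinals, Theorem \ref{main}(4) needs a bound on the language. Recall that a strongly compact cardinal $\lambda$ is inaccessible, that every $\lambda$-complete filter extends to a $\lambda$-complete ultrafilter, and that every unsatisfiable set of propositional sentences with disjunctions of length less than $\lambda$ has an unsatisfiable subset of size less than $\lambda$; see \cite[Section 4]{kan}.

\begin{theorem}\label{exlarge}
Suppose that $\delta<\kappa$ are strongly compact cardinals. Then there is an ordered structure $\I$ that is not \fme\ and whose age is a Ramsey class.
\end{theorem}

An \emph{$X$-measure} will be a $\kappa$-complete ultrafilter on $\kappa^X$ that contains the set of injections. For an ultrafilter $U$ on $\kappa^X$ and a map $u:Y\to X$, let $U^u$ be the image of $U$ under $e\mapsto e\circ u$. We write composition as juxtaposition, so that $(U^u)^v=U^{uv}$.

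\begin{lemma}\label{step}
Let $U$ be an $X$-measure, where $\aleph_0\le|X|<\delta$. There are a set $Y$ with $|Y|<\delta$, a $Y$-measure $V$, and a set $H$ of injections $X\to Y$ such that $V^h=U$ for all $h\in H$, and
\begin{enumerate}
\item[$(*)$] for every $\chi:Y^X\to2$ there is $h\in H$ such that $\chi(hu)=\chi(hv)$ for all $u,v\in X^X$ with $U^u=U^v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the set of pairs $(u,v)$ from $X^X$ with $U^u=U^v$. Then $|Q|<\delta$. Call $(Y,H)$ a \emph{pattern} if $Y$ is a cardinal below $\delta$ and $H$ is a set of injections $X\to Y$ satisfying $(*)$. There are at most $\delta$ patterns. A pattern \emph{occurs} in $Z\subseteq\kappa^X$ if $gH\subseteq Z$ for some injection $g:Y\to\kappa$.

\begin{claim}
In every $Z\in U$, some pattern occurs.
\end{claim}

\begin{proof}
We may assume that $Z$ consists of injections. Let $\chi:\kappa^X\to2$. For each $(u,v)\in Q$ we have $\chi(eu)=\chi(ev)$ for $U$-most $e$. By completeness, a single $e\in Z$ satisfies all these equations. In other words, with a propositional variable $P_w$ for each $w\in\kappa^X$, the set of sentences
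\[
\bigvee_{(u,v)\in Q}\neg(P_{eu}\leftrightarrow P_{ev}),\qquad e\in Z,
\]
is unsatisfiable. As $\delta$ is strongly compact, the sentences indexed by some $Z_0\subseteq Z$ with $|Z_0|<\delta$ are already unsatisfiable. Let $g$ be a bijection from a cardinal $Y<\delta$ onto the union of the ranges of the members of $Z_0$. Then $(Y,\{g^{-1}e:e\in Z_0\})$ is a pattern occurring in $Z$.
\end{proof}

In fact a single pattern $(Y,H)$ occurs in every $Z\in U$. Otherwise, choose for each pattern a member of $U$ in which it does not occur. Since $\delta<\kappa$, the intersection of these sets is in $U$, contrary to the claim.

For $Z\in U$, let $Z^*$ be the nonempty set of injections $g:Y\to\kappa$ with $gH\subseteq Z$. The operation $Z\mapsto Z^*$ commutes with intersections, so these sets generate a $\kappa$-complete filter. Extend it to a $Y$-measure $V$. For $h\in H$ we have $V^h\supseteq U$, and hence $V^h=U$.
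\end{proof}

\begin{proof}[Proof of Theorem \ref{exlarge}]
Let $X_0=\{0\}$ and $X_1=\omega$. For each $c:\kappa\to2$, consider the set of injections $e:\omega\to\kappa$ with $ce$ constant. Any fewer than $\kappa$ of these sets have a common element, as $\kappa$ is inaccessible. So they all belong to some $X_1$-measure $U_1$. Then $U_1^u$ is the same for all $u:X_0\to X_1$. Call it $U_0$.

For $n\ge1$, apply Lemma \ref{step} to $X_n,U_n$ to obtain $X_{n+1},U_{n+1},H_n$. Identify $X_n$ with a subset of $X_{n+1}$ by means of one member of $H_n$, and put $X=\bigcup_nX_n$. Call a map $s$ into $X$ \emph{bounded} if its range lies in some $X_n$. In that case let $\mu(s)=U_n^s$, which does not depend on $n$.

Let $I$ be the disjoint union, over $m<\omega$, of the \emph{levels}
\[
I_m=\{s:X_m\to X\ :\ s\text{ is bounded and }\mu(s)=U_m\}.
\]
We regard a finite tuple $\ov s$ from $I$ as one bounded map on the disjoint union of the domains of its entries, so that $\mu(\ov s)$ is defined. The structure $\I$ has the following symbols.
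\begin{enumerate}
\item For each $u:X_l\to X_m$ with $U_m^u=U_l$, a function that sends $s\in I_m$ to $su\in I_l$ and fixes the other levels pointwise.
\item For each finite list of levels and each value of $\mu$, a relation holding of the tuples with those levels and that value.
\item An order, defined from a fixed linear order $\lhd$ on the disjoint union of the sets $\kappa^{X_m}$. We put $s<s'$ if $es\lhd es'$ for $U_n$-most $e$, where $n$ is large.
\end{enumerate}
Since $U_n$-most maps are injective, $<$ is a linear order, and equality of two elements of one level is determined by the value of $\mu$ on the pair. Also $\mu(\ov sw)=\mu(\ov s)^w$ for any map $w$ into the domain of $\ov s$. It follows that two tuples have the same quantifier-free type if and only if they have the same levels and the same value of $\mu$.

Let $C_n$ be the set of elements with range in $X_n$. It is the substructure generated by the inclusion $X_n\to X$, an element of $I_n$. Every finitely generated substructure lies in some $C_n$. The maps $X_0\to\omega$ are infinitely many elements of $C_1$ with the same quantifier-free type, so $\I$ is not \fme.

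Now let $A,B\subseteq\I$ be finitely generated, with $A$ generated by a realization of $q$. The realizations of $q$ are maps with a common domain $D$. Choose $n\ge1$ with $B\subseteq C_n$ and $|D|\le|X_n|$, and fix a surjection $\pi:X_n\to D$. Let $\chi:q(C_{n+1})\to2$. Since $\ov s\mapsto\ov s\pi$ is injective, we can write $\chi(\ov s)=\chi'(\ov s\pi)$ for some $\chi':X_{n+1}^{X_n}\to2$. Take $h\in H_n$ as in $(*)$ for $\chi'$.

Because $U_{n+1}^h=U_n$, the map $s\mapsto hs$ embeds $C_n$ in $C_{n+1}$. If $\ov s,\ov s'\in q(C_n)$, then $U_n^{\ov s\pi}=U_n^{\ov s'\pi}$, and so $\chi(h\ov s)=\chi(h\ov s')$. Thus $C_{n+1}\to(B)^A_2$.
\end{proof}

\begin{remark}
We do not know whether large cardinals are necessary for Theorem \ref{exlarge}, or whether such a structure can exist in a language of size exactly $\aleph_\omega$.
\end{remark}

\end{document}
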